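\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ps}{{p^{\star}}}
\newcommand{\ph}{{p^{\#}}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A reverse comparison theorem for best Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The best $p$-Sobolev inequality on $\Om\subset\R^n$ is described by the least $L^p$-norm $\Phi_\Om(T)$ of the gradient of a function with critical volume norm $1$ and critical trace norm $T$. Maggi and Villani proved that balls minimize $\Phi_\Om(T)$ when $T$ lies below the isoperimetric threshold. We treat the remaining range of $T$, for all $n\ge2$, all $p\in(1,n)$ and all bounded $C^1$-domains. We prove that: (i) on a ball, the minimizers are radial and explicit; (ii) the comparison with the ball changes direction exactly once, and for $T>T_1(n,p)$ balls are the only \emph{maximizers} of $\Phi_\Om(T)$; (iii) the reverse comparison has an explicit remainder, which gives sharp quantitative stability. The reverse comparison also holds on manifolds with nonnegative Ricci curvature and Euclidean volume growth. Its two limiting cases are the sharp isoperimetric inequality and the sharp Willmore inequality.
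\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper compares the best Sobolev inequality of a bounded domain with that of a ball in the range left open by Maggi and Villani \cite{MV}. Fix $n\ge2$ and $p\in(1,n)$, and set
\[
\ps=\frac{np}{n-p}\,,\qquad \ph=\frac{(n-1)p}{n-p}\,,\qquad q=\frac{p}{p-1}\,.
\]
For an open set $\Om\subset\R^n$ with $C^1$-boundary and for $T\ge0$, let
\begin{equation}\label{Phi}
\Phi_\Om(T)=\inf\Big\{\|\nabla u\|_{L^p(\Om)}:\ \|u\|_{L^\ps(\Om)}=1\,,\ \|u\|_{L^\ph(\pa\Om)}=T\Big\}\,.
\end{equation}
Any lower bound for the gradient norm in terms of the two critical norms is a lower bound for $\Phi_\Om$. For this reason $\Phi_\Om$ is called the \emph{best Sobolev inequality} on $\Om$. It is unchanged by dilations and rigid motions of $\Om$.

By a \emph{domain} we mean a nonempty bounded open set with $C^1$-boundary, connected or not. On a domain, constant functions show that $\Phi_\Om$ vanishes at
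\[
T_\Om=\ISO(\Om)^{1/\ph}\,,\qquad\text{where}\quad \ISO(\Om)=\frac{\mathcal H^{n-1}(\pa\Om)}{|\Om|^{(n-1)/n}}\,.
\]
If $B$ is a ball, the isoperimetric inequality says that $T_\Om\ge T_B$. The function $\Phi_\Om$ is nonincreasing to the left of $T_\Om$ and nondecreasing to the right of it (Lemma \ref{lem profile}). The first branch controls the volume norm by the gradient and the trace. The second controls the trace by the gradient and the volume norm. The results closest to ours are the following.

\medskip
\noindent{\bf (1) Comparison below $T_B$:} The value $\Phi_\Om(0)$ is always the sharp Sobolev constant $S(n,p)$ of $\R^n$. Using the transport method of \cite{CNV}, Maggi and Villani \cite{MV} proved that
\begin{equation}\label{MV}
\Phi_\Om(T)\ge\Phi_B(T)\qquad\forall\,T\in[0,T_B]\,.
\end{equation}
They also showed that, for $T\in(0,T_B)$, the infimum on the unit ball is attained by a multiple of $(1+t|x|^q)^{1-n/p}$ with $t>0$.

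\medskip
\noindent{\bf (2) Existence and rigidity:} Maggi, Neumayer and Tomasetti \cite{MNT} proved that \eqref{Phi} is attained on $C^2$-domains if $T>0$ and $n>2p$. Under these assumptions, and for connected $\Om$, they deduced that equality in \eqref{MV} at one $T\in(0,T_B)$ forces $\Om$ to be a ball. For connected $C^1$-domains and all $p$, they reached the same conclusion from equality for all small $T$.

\medskip
\noindent{\bf (3) Half-spaces:} For a half-space $H$, the function $\Phi_H$ and its minimizers were found by Carlen and Loss \cite{CL} when $p=2$, and by Maggi and Neumayer \cite{MN} in general. Their stability is studied in \cite{FLZ,N}. The general upper bound available so far is $\Phi_\Om\le\Phi_H$, from \cite{MN}.

\medskip
\noindent{\bf (4) The range above $T_B$:} It is pointed out in \cite{MN} that \eqref{MV} does not extend past $T_B$, and that a characterization of $\Phi_B$ on $(T_B,\infty)$ was missing. For $p=2$ such a characterization can be extracted from \cite{CL}, because balls and half-spaces are conformally equivalent. This argument is not available for $p\ne2$.

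\medskip
\noindent{\bf (5) Other trace inequalities:} Balls minimize the constants in Poincar\'e trace inequalities in $BV$, by a theorem of Cianchi, Ferone, Nitsch and Trombetti \cite{CFNT}. For $p>1$, statements of this kind can fail. Freitas and Krej\v{c}i\v{r}\'ik \cite{FK} disproved a conjecture of Bareket by showing that, for large $\lambda$, the best constant $C$ in $\lambda\int_{\pa\Om}u^2\le\int_\Om|\nabla u|^2+C\int_\Om u^2$ is smaller on a spherical shell than on the ball of the same volume.

\subsection{Statements of the main results}
Two questions about the increasing branch emerge from this list.

\medskip
{\bf Question 1:} What are $\Phi_B(T)$ and its minimizers when $T>T_B$?

\medskip
{\bf Question 2:} Is there a comparison theorem, with rigidity, in that range?

\medskip
\noindent The answer to the first question is that the Maggi--Villani family continues to negative values of its parameter.

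\begin{theorem}[Characterization of $\Phi_B$]\label{thm ball}
Let $n\ge2$ and $p\in(1,n)$. For $t\in(0,1)$, define on the unit ball $B_1$
\[
U_t(x)=c_t\,\big(1-t\,|x|^{q}\big)^{1-n/p}\,,
\]
with $c_t>0$ such that $\|U_t\|_{L^\ps(B_1)}=1$. For every $T>T_B$ there is exactly one $t$ with $\|U_t\|_{L^\ph(\pa B_1)}=T$, and $\pm U_t$ are the only minimizers of $\Phi_{B_1}(T)$. Moreover, $\Phi_B$ is an increasing homeomorphism of $[T_B,\infty)$ onto $[0,\infty)$.
\end{theorem}

Our main result answers the second question. We state it also in terms of the \emph{trace profile}
\begin{equation}\label{Psi}
\Psi_\Om(G)=\sup\Big\{\int_{\pa\Om}|u|^\ph:\ \|\nabla u\|_{L^p(\Om)}\le G\,,\ \|u\|_{L^\ps(\Om)}\le1\Big\}\,,\qquad G\ge0\,,
\end{equation}
which inverts the increasing branch of $\Phi_\Om$.

\begin{theorem}[Reverse comparison]\label{thm main}
If $n\ge2$, $p\in(1,n)$ and $\Om\subset\R^n$ is a domain, then
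\begin{equation}\label{main Psi}
\Psi_\Om(G)^n-\Psi_B(G)^n\ \ge\ \ISO(\Om)^n-\ISO(B)^n\qquad\forall\,G\ge0\,,
\end{equation}
and
\begin{equation}\label{main Phi}
\Phi_\Om(T)\ \le\ \Phi_B(T)-\frac{\ISO(\Om)^n-\ISO(B)^n}{n\,\ph\,T^{(n-1)\ph}}\qquad\forall\,T\ge T_\Om\,.
\end{equation}
In particular, if $\Phi_\Om(T)=\Phi_B(T)$ for a single $T\ge T_\Om$, then $\Om$ is a ball.
\end{theorem}

Thus \emph{balls have the best critical trace inequalities}. Indeed, suppose that $N$ is nondecreasing in both variables and that
\[
\|u\|_{L^\ph(\pa\Om)}\le N\big(\|\nabla u\|_{L^p(\Om)},\|u\|_{L^\ps(\Om)}\big)\qquad\forall\,u\in W^{1,p}(\Om)
\]
on one domain. Then, by \eqref{main Psi}, the same inequality holds on balls. This is in contrast with the quadratic case recalled in (5).

Together with \eqref{MV}, Theorem \ref{thm main} compares $\Phi_\Om$ and $\Phi_B$ on the whole half-line. Define $T_1=T_1(n,p)>T_B$ by $\Phi_B(T_1)=S(n,p)$. Let $\mathcal A(\Om)$ be the Fraenkel asymmetry of $\Om$, that is, the infimum of $|\Om\Delta B|/|\Om|$ over all balls with $|B|=|\Om|$.

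\begin{corollary}[Single crossing and sharp stability]\label{cor}
Let $\Om\subset\R^n$ be a domain which is not a ball.

\medskip
\noindent{\bf (i):} There is $T_*\in[T_B,\min\{T_\Om,T_1\}]$ such that
\[
\Phi_\Om\ge\Phi_B\ \text{ on }[0,T_*)\,,\qquad \Phi_\Om<\Phi_B\ \text{ on }(T_*,\infty)\,.
\]
Hence, for each $T>T_1$, balls are the only maximizers of $\Phi_\Om(T)$ among all domains.

\medskip
\noindent{\bf (ii):} There is $c(n,p)>0$ such that
\[
\Phi_B(T)-\Phi_\Om(T)\ge c(n,p)\,\frac{\mathcal A(\Om)^2}{T^{(n-1)\ph}}\qquad\forall\,T\ge T_\Om\,.
\]
Neither of the exponents $2$ and $(n-1)\ph$ can be lowered.
\end{corollary}

The proof does not use the linear structure of $\R^n$. Let $M$ be a complete, connected, noncompact Riemannian $n$-manifold such that, for a point $o\in M$,
\begin{equation}\label{M}
\mathrm{Ric}\ge0\,,\qquad \theta:=\lim_{r\to\infty}\frac{|B_r(o)|}{\omega_n\,r^n}>0\,,
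\end{equation}
where $\omega_n$ is the volume of the Euclidean unit ball. Domains in $M$ and the quantities $\Phi_\Om$, $\Psi_\Om$, $\ISO(\Om)$, $T_\Om$ are defined as before, while $B$ still denotes a Euclidean ball. Brendle's isoperimetric inequality \cite{Br} states that
\begin{equation}\label{kappa}
\kappa_\Om:=\ISO(\Om)^n-\theta\,\ISO(B)^n\ge0
\end{equation}
for smooth domains, hence for all domains by approximation. If a smooth domain has $\kappa_\Om=0$, then $M$ is isometric to $\R^n$ and $\Om$ is a ball. We set
\[
\Phi_\theta(T)=\theta^{1/n}\,\Phi_B\big(\theta^{-1/(n\ph)}\,T\big)\,,\qquad
\Psi_\theta(G)=\theta^{1/n}\,\Psi_B\big(\theta^{-1/n}\,G\big)\,.
\]

\begin{theorem}[Reverse comparison under nonnegative Ricci curvature]\label{thm ricci}
Let $n\ge2$, $p\in(1,n)$, let $M$ satisfy \eqref{M}, and let $\Om\subset M$ be a domain. For all $G\ge0$ and $T\ge T_\Om$,
\begin{equation}\label{ricci}
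\Psi_\Om(G)^n\ge\Psi_\theta(G)^n+\kappa_\Om\,,\qquad
\Phi_\Om(T)\le\Phi_\theta(T)-\frac{\kappa_\Om}{n\,\ph\,T^{(n-1)\ph}}\,.
\end{equation}
If $\Phi_\Om(T)=\Phi_\theta(T)$ for a single $T\ge T_\Om$, then $M$ is isometric to $\R^n$ and $\Om$ is a ball.
\end{theorem}

For connected $\Om$ and $G=0$, the inequality $\Psi_\Om\ge\Psi_\theta$ is the isoperimetric inequality \eqref{kappa}, which we use in the proof. Our last result identifies the limit $G\to\infty$. Let $\mathrm H_\Om$ be the mean curvature of $\pa\Om$, equal to $n-1$ for the unit ball, and let
\[
\W(\Om)=\int_{\pa\Om}\Big(\frac{(\mathrm H_\Om)_+}{n-1}\Big)^{n-1}
\]
be the Willmore energy of the mean convex part of $\pa\Om$.

\begin{theorem}[The Willmore energy in $\Phi_\Om$]\label{thm willmore}
Let $n\ge3$, $p\in(1,n)$, let $M$ satisfy \eqref{M}, and let $\Om\subset M$ be a smooth domain. Then
\begin{equation}\label{expansion}
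\ph\,\Phi_\Om(T)=T^\ph-\frac{(n-1)^2}{n-2}\,\Big(\frac{\W(\Om)+{\rm o}(1)}{T^\ph}\Big)^{1/(n-1)}\qquad\text{as }T\to\infty\,.
\end{equation}
Consequently, \eqref{ricci} gives $\W(\Om)\ge\theta\,n\,\omega_n$ in the limit.
\end{theorem}

The last inequality contains the sharp Willmore inequality of Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. In $\R^n$, the comparison of $\Phi_\Om$ with $\Phi_B$ therefore includes three classical inequalities: Sobolev's at $T=0$, the isoperimetric one at $T=T_B$, and Willmore's at $T=\infty$.

\subsection{Strategy of proof}
Theorem \ref{thm ball} is elementary. The divergence theorem bounds $\Psi_B$ by a maximization problem without derivatives, which can be solved explicitly. Up to the sign of one term, its functional is the one that appears in the transport arguments of \cite{CNV,MV}.

Theorem \ref{thm main} is of a different nature from \eqref{MV}. It asserts that an arbitrary domain carries a function with large trace, whereas transport and symmetrization give inequalities that hold for every function. We obtain it from a differential inequality for $\Psi_\Om$, in the way isoperimetric profiles are compared by Bavard and Pansu \cite{BP} and by Kleiner \cite{Kl}. There are three steps.

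First, let $G$ be a point of differentiability of $\Psi_\Om$. We show that a weak limit $u$ of a maximizing sequence is a \emph{positive} solution of the Euler--Lagrange equation, with multipliers determined by $\Psi_\Om(G)$ and $\Psi_\Om'(G)$. This is akin to the use of generalized minimizers in \cite{MNT}. However, we need neither describe nor exclude concentrations, since we only use that $\int_\Om u^\ps\le1$. This is why no restriction on $n$ and $p$ appears.

Second, we prove a sharp lower bound on $\int_\Om u^\ps$ for every positive solution. A multiple $f$ of $-u^{-p/(n-p)}$ solves a $p$-Laplace equation with constant Neumann datum. We apply to $f$ the Alexandrov--Bakelman--Pucci method, following the proofs of the isoperimetric inequality by Cabr\'e \cite{Ca} and Brendle \cite{Br}, with a weight depending on the gradient as in \cite[Section 9.1]{GT}. Our weight is smallest at the origin, and splitting off its minimum produces the isoperimetric deficit.

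Third, the two bounds on $\int_\Om u^\ps$ show that $\Psi_\Om$ grows faster than an explicit model wherever it lies below that model. Since it does not start below the model, it never falls below it.

\subsection{Organization of the paper}
Section \ref{sec prelim} introduces the model problems, and Section \ref{sec ball} proves Theorem \ref{thm ball}. The volume bound for solutions is in Section \ref{sec volume}. Theorems \ref{thm main} and \ref{thm ricci} and Corollary \ref{cor} are proved in Section \ref{sec comparison}, and Theorem \ref{thm willmore} in Section \ref{sec willmore}. The appendix contains a routine regularity argument.

\section{Notation and preparations}\label{sec prelim}

\subsection{Notation}
From now on $M$ satisfies \eqref{M}; this includes $M=\R^n$ with $\theta=1$. For a domain $\Om\subset M$ with outer unit normal $\nu$, and for $u\in W^{1,p}(\Om)$, we write
\[
\E(u)=\int_\Om|\nabla u|^p\,,\qquad\V(u)=\int_\Om|u|^\ps\,,\qquad\T(u)=\int_{\pa\Om}|u|^\ph\,.
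\]
We will use the identities
\begin{equation}\label{exponents}
\ph-1=\frac{\ps}{q}=\frac{n(p-1)}{n-p}\,,\qquad \frac{\ph}{q}=\frac{n-1}{n}\,(\ph-1)\,,\qquad\frac{\ph}{p}=1+\frac{\ph-1}{n}\,.
\end{equation}
If $z=|u|^{p/(n-p)}$, then $|u|^\ps=z^n$ and $|u|^\ph=z^{n-1}$. Since $|u|^\ph\in W^{1,1}(\Om)$, the divergence theorem and H\"older's inequality give, for every $C^1$ vector field $X$ on $\ov\Om$,
\begin{equation}\label{div}
\int_{\pa\Om}|u|^\ph\,X\cdot\nu\le\int_\Om z^{n-1}\Div X+\ph\,\|\nabla u\|_{L^p(\Om)}\Big(\int_\Om|X|^q\,z^n\Big)^{1/q}\,.
\end{equation}

\subsection{The trace profile}

\begin{lemma}\label{lem profile}
Let $\Om\subset M$ be a domain.

\noindent{\bf (i):} $\Psi_\Om$ is finite, nondecreasing, locally Lipschitz on $(0,\infty)$, and $\Psi_\Om\ge\ISO(\Om)$.

\noindent{\bf (ii):} $\Phi_\Om$ is nonincreasing on $[0,T_\Om]$ and nondecreasing on $[T_\Om,\infty)$.

\noindent{\bf (iii):} Let $T\ge T_\Om$. If $T^\ph<\Psi_\Om(G)$, then $\Phi_\Om(T)\le G$. If $T^\ph>\Psi_\Om(G)$, then $\Phi_\Om(T)\ge G$.

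\noindent{\bf (iv):} There are smooth domains $\Om_j$ with $\ISO(\Om_j)\to\ISO(\Om)$ and $\Psi_{\Om_j}\to\Psi_\Om$ pointwise.
\end{lemma}

\begin{proof}
Finiteness follows from the trace theorem, monotonicity is clear, and constants give $\Psi_\Om\ge\ISO(\Om)$. Replacing $u$ by $u/t$ shows that $\Psi_\Om(tG)\le t^\ph\Psi_\Om(G)$ for $t\ge1$. This proves (i).

Let $u\ge0$ with $\V(u)=1$, and set $u_c=(u+c)/\|u+c\|_{L^\ps(\Om)}$ for $c\ge0$. Then $\E(u_c)\le\E(u)$. Moreover, $\T(u_c)$ is continuous in $c$ and tends to $\ISO(\Om)$ as $c\to\infty$. Since $\Phi_\Om(T_\Om)=0$, we obtain (ii).

If $T^\ph<\Psi_\Om(G)$, some $u\ge0$ admissible in \eqref{Psi} has $\T(u)>T^\ph$. After adding a nonnegative constant we have $\V(u)=1$. So $\Phi_\Om(T')\le G$ for some $T'>T$, and (ii) gives $\Phi_\Om(T)\le G$. The other assertion in (iii) follows from the definitions.

Finally, write $\pa\Om$ as a $C^1$ graph over a smooth hypersurface, along the flow of a smooth transversal vector field, and mollify the graph function. This gives smooth domains $\Om_j$ and $C^1$-diffeomorphisms $\ov\Om\to\ov{\Om_j}$ converging to the identity in $C^1$. They change $\E$, $\V$ and $\T$ by factors that tend to $1$ uniformly in $u$. Multiplying $u$ by $1-{\rm o}(1)$ restores the constraints in \eqref{Psi}, and (iv) follows.
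\end{proof}

\subsection{The model problems}\label{sec model}
Given $\theta>0$ and $\kappa\ge0$, consider on the Euclidean unit ball the measure
\[
m=\theta\,\mathcal L^n\llcorner B_1+n^{-n}\,\kappa\,\delta_0\,,\qquad\text{so that}\quad n^n\,m(B_1)=\theta\,\ISO(B)^n+\kappa\,.
\]
For $G\ge0$ define
\begin{equation}\label{F}
F_{\theta,\kappa}(G)=\sup\Big\{n\int z^{n-1}\,dm+\ph\,G\,\Big(\int|y|^q\,z^n\,dm\Big)^{1/q}:\ z\ge0\,,\ \int z^n\,dm\le1\Big\}\,.
\end{equation}

\begin{lemma}\label{lem F}
The function $F_{\theta,\kappa}$ is convex, and its difference quotients lie in $[c,\ph]$ for some $c>0$. Moreover,
\begin{equation}\label{F props}
F_{\theta,\kappa}(0)^n=\theta\,\ISO(B)^n+\kappa\,,\qquad F_{\theta,0}(G)=\theta^{1/n}F_{1,0}(\theta^{-1/n}G)\,,\qquad F_{\theta,\kappa}^n\ge F_{\theta,0}^n+\kappa\,.
\end{equation}
\end{lemma}

\begin{proof}
$F_{\theta,\kappa}$ is a supremum of affine functions with slopes in $[0,\ph]$. At $G=0$ a constant $z$ is optimal by H\"older's inequality. This gives the value at $0$, and also a supporting line at $0$ with positive slope. The second formula follows by rescaling $z$.

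For the third formula, let $\kappa>0$, let $t\in[0,1]$, and let $z$ be admissible for $F_{\theta,0}$. The function equal to $(1-t)^{1/n}z$ away from the origin, and to $n(t/\kappa)^{1/n}$ at the origin, is admissible for $F_{\theta,\kappa}$. Since $1/q<1-1/n$, we get
\[
F_{\theta,\kappa}(G)\ge(1-t)^{1-1/n}F_{\theta,0}(G)+t^{1-1/n}\kappa^{1/n}\,.
\]
The maximum over $t$ of the right-hand side is $(F_{\theta,0}(G)^n+\kappa)^{1/n}$.
\end{proof}

We now solve \eqref{F}. For $\beta>0$, the integral $\int(\alpha-\beta|y|^q)^{-n}\,dm$ decreases strictly from $\infty$ to $0$ as $\alpha$ runs over $(\beta,\infty)$. Hence there is a unique $\alpha(\beta)>\beta$ such that
\[
\zeta_\beta(y)=\frac{n}{\alpha(\beta)-\beta\,|y|^q}\qquad\text{satisfies}\qquad\int\zeta_\beta^n\,dm=1\,,
\]
and $\alpha$ is continuous by the implicit function theorem. For $\beta,G,s>0$ we set
\[
Y(\beta)=\int|y|^q\,\zeta_\beta^n\,dm\in(0,1)\,,\qquad \beta(G,s)=(\ph-1)\,G\,s^{1-q}\,.
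\]

\begin{lemma}[Solution of the model problems]\label{lem model}
Let $F=F_{\theta,\kappa}$ and $G>0$. There is a unique $s_G>0$ such that $s_G^q=Y(\beta_G)$, where $\beta_G=\beta(G,s_G)$. Moreover:

\noindent{\bf (i):} $\zeta_{\beta_G}$ is the only maximizer in \eqref{F}, and $F(G)=\alpha(\beta_G)+G\,s_G$. If $F$ is differentiable at $G$, then $F'(G)=\ph s_G$.

\noindent{\bf (ii):} If $s>0$ and $\alpha(\beta(G,s))+G\,s<F(G)$, then $s>s_G$.
\end{lemma}

\begin{proof}
Let $z$ be admissible in \eqref{F}. We divide Young's inequality $n\,z^{n-1}\zeta_\beta\le(n-1)z^n+\zeta_\beta^n$ by $\zeta_\beta$ and integrate. As $n\int\zeta_\beta^{n-1}dm=\alpha(\beta)-\beta\,Y(\beta)$, we find
\begin{equation}\label{young1}
n\int z^{n-1}dm+\frac{n-1}{n}\,\beta\int|y|^qz^n\,dm\le\alpha(\beta)-\frac\beta n\,Y(\beta)\,,
\end{equation}
with equality exactly when $z=\zeta_\beta$ $m$-a.e. Apply \eqref{young1} to $(\beta,z)=(\beta_1,\zeta_{\beta_2})$ and $(\beta_2,\zeta_{\beta_1})$, and compare with the two equality cases. This gives $(\beta_1-\beta_2)(Y(\beta_1)-Y(\beta_2))\ge0$, so $Y$ is nondecreasing. Therefore
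\[
s\mapsto s^q-Y(\beta(G,s))
\]
is continuous and strictly increasing. It is negative for small $s$ and positive at $s=1$, so it has a unique zero $s_G$, and $s_G<1$.

For $s>0$ and $t\ge0$ we have $t^{1/q}\le s/p+s^{1-q}t/q$, with equality exactly when $t=s^q$. By \eqref{exponents}, with $\beta=\beta(G,s)$, this reads
\begin{equation}\label{young2}
\ph\,G\,t^{1/q}\le G\,s+\frac\beta n\,s^q+\frac{n-1}n\,\beta\,t\,.
\end{equation}
Taking $t=\int|y|^qz^n\,dm$ and using \eqref{young1}, we obtain
\[
F(G)\le\alpha(\beta)+G\,s+\frac\beta n\,\big(s^q-Y(\beta)\big)\qquad\text{for all }s>0\,,\quad\beta=\beta(G,s)\,.
\]
This proves (ii). For $s=s_G$, the function $z=\zeta_{\beta_G}$ gives equality in both \eqref{young1} and \eqref{young2}, and no other function gives equality in \eqref{young1}. The affine function of $G$ associated with this $z$ in \eqref{F} touches $F$ from below and has slope $\ph s_G$. This proves (i).
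\end{proof}

\subsection{Regularity of critical points}
We write the Euler--Lagrange equation of \eqref{Psi} in the form
\begin{equation}\label{EL}
s\,G^{1-p}\int_\Om|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi+a\int_\Om u^{\ps-1}\varphi=\int_{\pa\Om}u^{\ph-1}\varphi\qquad\forall\,\varphi\in W^{1,p}(\Om)\,.
\end{equation}

\begin{lemma}\label{lem reg}
Let $\Om\subset M$ be a smooth domain, $G,s>0$ and $a\ge0$. Let $u\in W^{1,p}(\Om)$ be a nonnegative solution of \eqref{EL} that does not vanish identically on any component of $\Om$. Then $u\in C^1(\ov\Om)$, $u>0$ on $\ov\Om$, and $u$ is smooth on $\Om\cap\{\nabla u\ne0\}$.
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{The best Sobolev inequality on a ball}\label{sec ball}

\begin{proof}[Proof of Theorem \ref{thm ball}]
We use Section \ref{sec model} with $\theta=1$ and $\kappa=0$, and write $F=F_{1,0}$. By \eqref{div} with $X(x)=x$, every $u\in W^{1,p}(B_1)$ with $\V(u)\le1$ satisfies
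\begin{equation}\label{ball ineq}
\T(u)\le n\int_{B_1}z^{n-1}+\ph\,\|\nabla u\|_{L^p(B_1)}\Big(\int_{B_1}|x|^qz^n\Big)^{1/q}\le F\big(\|\nabla u\|_{L^p(B_1)}\big)\,.
\end{equation}
Given $G>0$, let $u_G=\zeta_{\beta_G}^{(n-p)/p}$. Then $\V(u_G)=1$, and
\[
\nabla u_G=\frac{\beta_G}{\ph-1}\,\zeta_{\beta_G}^{n/p}\,|x|^{q-2}x\,,\qquad
\|\nabla u_G\|_{L^p(B_1)}=\frac{\beta_G\,Y(\beta_G)^{1/p}}{\ph-1}=G\,.
\]
Also $\int_{B_1}u_G^{\ph-1}\,x\cdot\nabla u_G=\beta_GY(\beta_G)/(\ph-1)=G\,Y(\beta_G)^{1/q}$. So the first inequality in \eqref{ball ineq} is an equality for $u_G$, and by Lemma \ref{lem model} so is the second. Hence $\T(u_G)=F(G)$.

By Lemma \ref{lem F}, $F$ is an increasing homeomorphism of $[0,\infty)$ onto $[\ISO(B),\infty)$. We conclude that
\begin{equation}\label{ball formula}
\Psi_B=F_{1,0}\,,\qquad F_{1,0}\big(\Phi_B(T)\big)=T^\ph\quad\forall\,T\ge T_B\,.
\end{equation}
Let $T>T_B$ and $G=\Phi_B(T)$. A minimizer $u$ gives equality throughout \eqref{ball ineq}, so $|u|=u_G$ by Lemma \ref{lem model}. Since $\inf u_G>0$, it follows that $u=\pm u_G$.

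Finally, the functions $U_t$, $t\in(0,1)$, are exactly the functions $\zeta_\beta^{(n-p)/p}$, $\beta>0$. Each $\beta$ equals $\beta_G$ for $G=\beta\,Y(\beta)^{1/p}/(\ph-1)$. So each $U_t$ is the positive minimizer for its own trace value, and $t$ is determined by $T$.
\end{proof}

By \eqref{F props} and \eqref{ball formula}, we also have
\begin{equation}\label{cone formula}
\Psi_\theta=F_{\theta,0}\,,\qquad F_{\theta,0}\big(\Phi_\theta(T)\big)=T^\ph\quad\text{whenever }T^\ph\ge F_{\theta,0}(0)\,.
\end{equation}

\section{A volume bound for critical points}\label{sec volume}

\subsection{A weighted Alexandrov--Bakelman--Pucci estimate}
The proof of the next lemma follows \cite[Section 2]{Br}, with the squared distance replaced by its $q$-th power. Jacobian estimates for this cost are known in optimal transport, see \cite{Ke}; we prove the one we need.

\begin{lemma}\label{lem ABP}
Let $\Om\subset M$ be a smooth domain, and let $f\in C^1(\ov\Om)$ be smooth on $\Om\cap\{\nabla f\ne0\}$. Suppose that $X=|\nabla f|^{p-2}\nabla f$ satisfies, for some $Q\in C(\ov\Om)$,
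\[
\Div X=n\,Q\quad\text{on }\Om\cap\{X\ne0\}\,,\qquad X\cdot\nu=1\quad\text{on }\pa\Om\,.
\]
Then, for every continuous $h:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{ABP}
\theta\int_{B_1}h(|y|)\,dy\le\int_\Om h(|X|)\,Q_+^n\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $o\in\Om$ and let $\rho=\operatorname{diam}\Om$. For $r>2\rho$ set
\[
A_r=\{y\in M:\rho<d(o,y)<r-\rho\}\,,\qquad\Xi_r(x)=\exp_x(r\,X(x))\,.
\]
Note that $\nabla f=|X|^{q-2}X$.

\medskip
\noindent{\it Step one}: We show that $\Xi_r$ covers $A_r$. Given $y\in A_r$, let $x$ minimize $f+d(\cdot,y)^q/(q\,r^{q-1})$ on $\ov\Om$. Let $\gamma:[0,r]\to M$ be a minimizing geodesic from $x$ to $y$, and let $\xi=\dot\gamma(0)$. Then $0<|\xi|<1$. By H\"older's inequality, $\gamma$ minimizes
\[
\mathcal S(c)=f(c(0))+\frac1q\int_0^r|\dot c|^q\,dt
\]
among curves with $c(0)\in\ov\Om$ and $c(r)=y$. The first variation of $\mathcal S$ along a field $Z$ with $Z(r)=0$ is $(\nabla f(x)-|\xi|^{q-2}\xi)\cdot Z(0)$.

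If $x\in\pa\Om$, it follows that $|X|^{q-2}X-|\xi|^{q-2}\xi=-t\,\nu$ at $x$, for some $t\ge0$. Here $X\ne\xi$, because $X\cdot\nu=1>|\xi|$. By the strict convexity of $|\cdot|^q$,
\[
0<\big(|X|^{q-2}X-|\xi|^{q-2}\xi\big)\cdot(X-\xi)=-t\,(1-\xi\cdot\nu)\le0\,,
\]
which is absurd. Hence $x\in\Om$, $X(x)=\xi\neq0$ and $y=\Xi_r(x)$.

\medskip
\noindent{\it Step two}: We prove that, at this point $x$,
\begin{equation}\label{jac}
|\det d\,\Xi_r(x)|\le(1+r\,Q_+(x))^n\,.
\end{equation}
Use a parallel orthonormal frame along $\gamma$ with $e_1=\dot\gamma/|\xi|$. Let $R(t)$ be the symmetric matrix for which the Jacobi equation is $\ddot Z=-RZ$. Then $Re_1=0$ and $\tr R=\mathrm{Ric}(\dot\gamma,\dot\gamma)\ge0$. Set $L=\operatorname{diag}(\sqrt{q-1},1,\dots,1)$, so that $LR=RL=R$. The second variation of $\mathcal S$ along $\exp_\gamma(\tau Z)$, with $Z(r)=0$, gives
\[
\nabla^2f(x)\big(Z(0),Z(0)\big)+|\xi|^{q-2}\int_0^r\big(|L\dot Z|^2-RZ\cdot Z\big)\,dt\ge0\,.
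\]
Differentiating $\nabla f=|X|^{q-2}X$, we get $\nabla^2f(x)=|\xi|^{q-2}L^2\,\nabla X(x)$. So $\Sigma=L\,\nabla X(x)\,L^{-1}$ is symmetric, and $\tr\Sigma=n\,Q(x)$. Replacing $Z$ by $L^{-1}Z$, we obtain
\begin{equation}\label{index}
\Sigma Z(0)\cdot Z(0)+\int_0^r\big(|\dot Z|^2-RZ\cdot Z\big)\,dt\ge0
\end{equation}
for all smooth, hence all Lipschitz, $Z$ with $Z(r)=0$.

Let the matrix $P(t)$ solve $\ddot P=-RP$ with $P(0)=\mathrm{Id}$ and $\dot P(0)=\Sigma$. Then $L^{-1}PL$ solves the same equation with initial data $\mathrm{Id}$ and $\nabla X(x)$. Hence $d\,\Xi_r(x)=L^{-1}P(r)L$.

Suppose that $P(t_0)v=0$ for some $t_0\in(0,r)$. The field equal to $Pv$ on $[0,t_0]$ and to $0$ on $[t_0,r]$ gives equality in \eqref{index}. It is therefore a minimizer of this quadratic form, and solves the Jacobi equation on all of $(0,r)$. This forces $v=0$. So $\det P>0$ on $[0,r)$.

The matrix $N=\dot PP^{-1}$ solves $\dot N=-N^2-R$ with $N(0)=\Sigma$, and is therefore symmetric. For $j=(\det P)^{1/n}$ we find
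\[
\frac{\ddot j}{j}=\frac{(\tr N)^2}{n^2}-\frac{\tr (N^2)+\tr R}{n}\le0\qquad\text{on }[0,r)\,.
\]
Since $j(0)=1$ and $\dot j(0)=Q(x)$, we get $0\le j(r)\le1+rQ(x)$, and \eqref{jac} follows.

\medskip
\noindent{\it Step three}: Let $\Gamma_r$ be the Borel set of those $x\in\Om$ where $0<|X|<1$, \eqref{jac} holds, and $|d(o,\Xi_r(x))-r|X(x)||\le\rho$. We have shown that $A_r\subset\Xi_r(\Gamma_r)$. Let $\e_r$ be the modulus of continuity of $h|_{[0,1]}$ evaluated at $\rho/r$. By the area formula,
\[
\frac1{r^n}\int_{A_r}\Big[h\Big(\frac{d(o,y)}r\Big)-\e_r\Big]\,dy\le\int_\Om h(|X|)\,\Big(\frac1r+Q_+\Big)^n\,.
\]
As $r\to\infty$ we have $\e_r\to0$, and $r^{-n}|B_{tr}(o)|\to\theta\,\omega_n\,t^n$ for every $t\in[0,1]$. So the left-hand side converges to the left-hand side of \eqref{ABP}, and the lemma follows.
\end{proof}

\subsection{The key inequality}
The next lemma is a lower bound for the volume of a solution. We state it as a constraint on the multipliers of solutions with volume at most $1$.

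\begin{lemma}[Key inequality]\label{lem key}
Let $\Om$, $G$, $s$, $a$ and $u$ be as in Lemma \ref{lem reg}, and suppose that $\V(u)\le1$. Then
\[
a\ge\alpha\big(\beta(G,s)\big)\,,
\]
where $\alpha$ is the function of Section \ref{sec model} for the parameters $\theta$ and $\kappa=\kappa_\Om$.
\end{lemma}

\begin{proof}
Write $\beta=\beta(G,s)$, $\alpha=\alpha(\beta)$ and $z=u^{p/(n-p)}$. By Lemma \ref{lem reg}, the vector field
\[
X=s\,G^{1-p}\,u^{1-\ph}\,|\nabla u|^{p-2}\nabla u
\]
is continuous on $\ov\Om$. By \eqref{exponents}, $X=|\nabla f|^{p-2}\nabla f$ for $f=-c/z$ with a suitable constant $c>0$, and
\[
|X|^q=s^q\,G^{-p}\,u^{-\ps}|\nabla u|^p\,,\qquad(\ph-1)\,\frac{X\cdot\nabla u}{u}=\beta\,z\,|X|^q\,.
\]
Testing \eqref{EL} with $u^{1-\ph}\varphi$, for Lipschitz $\varphi$, we obtain
\begin{equation}\label{eq X}
\int_\Om X\cdot\nabla\varphi+n\int_\Om Q\,\varphi=\int_{\pa\Om}\varphi\,,\qquad\text{where}\quad Q=\frac zn\,\big(a-\beta\,|X|^q\big)\,.
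\end{equation}
Since $X$ and $Q$ are continuous on $\ov\Om$, this gives $\Div X=nQ$ and $X\cdot\nu=1$. So Lemma \ref{lem ABP} applies. Moreover, $\varphi=1$ in \eqref{eq X} and H\"older's inequality give
\begin{equation}\label{iso Q}
\int_\Om Q_+^n\ge n^{-n}\,\ISO(\Om)^n=m(B_1)\,.
\end{equation}
Consider the nondecreasing weight $w(t)=n^n(\alpha-\beta\min\{t,1\}^q)^{-n}$. We apply \eqref{ABP} to $h=w-w(0)$, and add $w(0)$ times \eqref{iso Q}. The result is
\begin{equation}\label{lower}
\int_\Om w(|X|)\,Q_+^n\ge\int w(|y|)\,dm=\int\zeta_\beta^n\,dm=1\,.
\end{equation}
Suppose that $a<\alpha$. At points where $Q>0$ we have $\beta|X|^q<a$, and therefore
\[
w(|X|)^{1/n}\,Q\le z\,\frac{a-\beta|X|^q}{\alpha-\beta|X|^q}\le\frac a\alpha\,z\,.
\]
Then the left-hand side of \eqref{lower} is at most $(a/\alpha)^n\,\V(u)<1$, a contradiction.
\end{proof}

\section{The reverse comparison theorems}\label{sec comparison}

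\subsection{Weak limits of maximizing sequences}
We use the Brezis--Lieb lemma \cite{BL}: if $g_j$ is bounded in $L^t$, $1\le t<\infty$, and $g_j\to g$ a.e., then $\int|g_j|^t=\int|g|^t+\int|g_j-g|^t+{\rm o}(1)$.

\begin{lemma}\label{lem limit}
Let $\Om\subset M$ be a domain, and let $\Psi_\Om$ be differentiable at $G>0$. Set
\[
s=\frac{\Psi_\Om'(G)}{\ph}\,,\qquad a=\Psi_\Om(G)-G\,s\,.
\]
Then $s>0$, $a\ge0$, and \eqref{EL} has a solution $u\ge0$ with $\V(u)\le1$ that does not vanish identically on any component of $\Om$.
\end{lemma}

\begin{proof}
For $e,v>0$ let
\[
\widehat\Psi(e,v)=\sup\{\T(w):\E(w)\le e\,,\ \V(w)\le v\}=v^{1-1/n}\,\Psi_\Om\big(e^{1/p}\,v^{-1/\ps}\big)\,.
\]
This function is continuous and nondecreasing in each variable. It is differentiable at $(G^p,1)$, where
\begin{equation}\label{partials}
\pa_e\widehat\Psi=\frac\ph p\,s\,G^{1-p}\,,\qquad\pa_v\widehat\Psi=\frac{\ph}{\ps}\,a\,.
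\end{equation}
In particular $s\ge0$ and $a\ge0$. Let $u_j\ge0$ be a maximizing sequence for $\Psi_\Om(G)$. Along a subsequence, $u_j\to u$ weakly in $W^{1,p}(\Om)$, a.e.\ in $\Om$ and a.e.\ on $\pa\Om$. Then $u\ge0$ and $\V(u)\le1$.

\medskip
\noindent{\it Step one}: We claim that every $w$ close enough to $u$ in $W^{1,p}(\Om)$ satisfies
\begin{equation}\label{gen max}
\Psi_\Om(G)+\T(w)-\T(u)\le\widehat\Psi\big(G^p+\E(w)-\E(u)\,,\ 1+\V(w)-\V(u)\big)\,.
\end{equation}
Closeness is only needed to make both arguments of $\widehat\Psi$ positive.

Fix $k>0$, and set $r_j=(u_j-k)_+$ and $r=(u-k)_+$. The difference $(u_j-u)-(r_j-r)$ is bounded by $k$ and tends to $0$ a.e. So it tends to $0$ in $L^\ps(\Om)$ and in $L^\ph(\pa\Om)$. Applying the Brezis--Lieb lemma to $w+r_j$ and to $u_j$, we get, as $j\to\infty$,
\begin{align*}
\V(w+r_j)&=\V(w+r)+\V(u_j)-\V(u)+{\rm o}(1)\le\V(w+r)+1-\V(u)+{\rm o}(1)\,,\\
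\T(w+r_j)&=\T(w+r)+\Psi_\Om(G)-\T(u)+{\rm o}(1)\,.
\end{align*}
For the energy we have
\[
\E(w+r_j)\le\E(w)+\E(r_j)+C\int_{\{u_j>k\}}\Big(|\nabla w|\,|\nabla u_j|^{p-1}+|\nabla w|^{p-1}|\nabla u_j|\Big)\,.
\]
Since $|\{u_j>k\}|\le k^{-\ps}$, H\"older's inequality bounds the last term by a number $\e_k$ that is independent of $j$ and tends to $0$ as $k\to\infty$. Also $\E(r_j)=\E(u_j)-\E(\min\{u_j,k\})$. By weak lower semicontinuity,
\[
\limsup_{j\to\infty}\E(w+r_j)\le\E(w)+G^p-\E(\min\{u,k\})+\e_k\,.
\]
We use $w+r_j$ as a competitor for $\widehat\Psi$, let $j\to\infty$, and then let $k\to\infty$. Since $r\to0$ in $W^{1,p}(\Om)$ as $k\to\infty$, we obtain \eqref{gen max}.

\medskip
\noindent{\it Step two}: Equality holds in \eqref{gen max} for $w=u$. We take $w=u+t\varphi$ and differentiate at $t=0$. By \eqref{partials}, this gives \eqref{EL}.

Suppose that $u=0$ on a component $\Om'$. For small $t>0$, the choice $w=u+t\,1_{\Om'}$ gives
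\[
t^\ph\,\mathcal H^{n-1}(\pa\Om')\le\widehat\Psi\big(G^p,1+t^\ps|\Om'|\big)-\widehat\Psi(G^p,1)={\rm O}(t^\ps)\,.
\]
This is impossible, because $\ph<\ps$. Finally, if $s=0$, then $a=\Psi_\Om(G)>0$, and \eqref{EL} with $\varphi\in C^\infty_c(\Om)$ gives $u=0$. Hence $s>0$.
\end{proof}

\subsection{Comparison and rigidity}

\begin{proof}[Proof of Theorems \ref{thm main} and \ref{thm ricci}]
Theorem \ref{thm main} is the case $M=\R^n$ of Theorem \ref{thm ricci}, so we prove the latter.

\medskip
\noindent{\it Step one}: Let $\Om$ be smooth and let $F=F_{\theta,\kappa_\Om}$. We claim that
\begin{equation}\label{Psi ge F}
\Psi_\Om\ge F\qquad\text{on }[0,\infty)\,.
\end{equation}
Let $G>0$ be a point where both functions are differentiable and $\Psi_\Om(G)<F(G)$. Set $s=\Psi_\Om'(G)/\ph$. By Lemmas \ref{lem limit} and \ref{lem key}, we have $s>0$ and
\[
\alpha\big(\beta(G,s)\big)+G\,s\le\Psi_\Om(G)<F(G)\,.
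\]
Lemma \ref{lem model} then gives $s>s_G$, that is, $\Psi_\Om'(G)>F'(G)$. Hence the locally Lipschitz function $(F-\Psi_\Om)_+$ is nonincreasing on $(0,\infty)$. It tends to $0$ as $G\to0^+$, because $F$ is continuous and $\Psi_\Om\ge\ISO(\Om)=F(0)$. This proves \eqref{Psi ge F}.

By \eqref{F props} and \eqref{cone formula}, the first inequality in \eqref{ricci} follows for smooth domains. Lemma \ref{lem profile}-(iv) extends it to all domains.

\medskip
\noindent{\it Step two}: Let $T\ge T_\Om$ and $\tau=T^\ph$. Then $\tau^n-\kappa_\Om\ge\theta\,\ISO(B)^n=F_{\theta,0}(0)^n$. So there is $G_0\ge0$ with $F_{\theta,0}(G_0)^n=\tau^n-\kappa_\Om$. By step one, $\Psi_\Om(G)>\tau$ for every $G>G_0$. Lemma \ref{lem profile}-(iii) gives $\Phi_\Om(T)\le G_0$. Since $F_{\theta,0}$ is increasing and $\ph$-Lipschitz, \eqref{cone formula} yields
\[
\ph\,\big(\Phi_\theta(T)-G_0\big)\ge\tau-(\tau^n-\kappa_\Om)^{1/n}\ge\frac{\kappa_\Om}{n\,\tau^{n-1}}\,.
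\]
This proves the second inequality in \eqref{ricci}.

If $\Phi_\Om(T)=\Phi_\theta(T)$, then $\kappa_\Om=0$. By \eqref{kappa}, $\Om$ then minimizes perimeter among domains of the same volume. Its $C^1$-boundary has constant mean curvature in the weak sense, and is therefore smooth. The equality case of \eqref{kappa} concludes the proof.
\end{proof}

\subsection{Single crossing and sharp stability}

\begin{proof}[Proof of Corollary \ref{cor}]
{\it Step one}: The difference $\Phi_\Om-\Phi_B$ is nonnegative on $[0,T_B]$ by \eqref{MV}. It is strictly decreasing on $[T_B,T_\Om]$ by Lemma \ref{lem profile}-(ii) and Theorem \ref{thm ball}. It is negative on $[T_\Om,\infty)$ by \eqref{main Phi}. Finally, if $T_1<T\le T_\Om$, then $\Phi_\Om(T)\le\Phi_\Om(0)=S(n,p)<\Phi_B(T)$. This proves (i).

The estimate in (ii) follows from \eqref{main Phi} and the inequality $\ISO(\Om)\ge\ISO(B)(1+c(n)\mathcal A(\Om)^2)$ of Fusco, Maggi and Pratelli \cite{FMP}. It remains to show that the exponents are optimal. Let $F=F_{1,0}$. By \eqref{ball formula} and Lemma \ref{lem F},
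\begin{equation}\label{reverse}
0\le\Phi_B(T)-\Phi_\Om(T)\le C(n,p)\,\big(T^\ph-F(\Phi_\Om(T))\big)\qquad\forall\,T\ge T_\Om\,.
\end{equation}

\medskip
\noindent{\it Step two}: For small $t>0$, let $\Lambda=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$ and $\Om=\Lambda^{-1}B_1$. Then $\mathcal A(\Om)\ge c\,t$. The field $X(x)=\Lambda x$ has $\Div X\le n+Ct^2$. On $\pa\Om$ it has unit length, and $X\cdot\nu=X\cdot\Lambda X/|\Lambda X|\ge1-Ct^2$. We apply \eqref{div} and make the volume preserving change of variables $y=\Lambda x$. This gives $T^\ph\le(1+Ct^2)\,F(\Phi_\Om(T))$. For fixed $T>T_B$ and small $t$, \eqref{reverse} then shows that $\Phi_B(T)-\Phi_\Om(T)\le C\,\mathcal A(\Om)^2$.

\medskip
\noindent{\it Step three}: Let $\Om=B_1\setminus\ov{B_{1/2}}$. Choose a smooth radial field $X$ with $|X|<1$ in $\Om$, equal to $x$ for $|x|\ge3/4$, and equal to the divergence-free field $-2^{1-n}x/|x|^n$ near $\pa B_{1/2}$. Then $X\cdot\nu=1$ on $\pa\Om$. Given $G>0$, write $s=s_G$, $\beta=\beta_G$ and $\alpha=\alpha(\beta_G)$. By \eqref{div}, \eqref{young2} and a pointwise maximization in $z$,
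\[
\Psi_\Om(G)\le G\,s+\frac\beta n\,s^q+\frac{n-1}n\,\alpha+\frac1n\int_\Om\frac{(\Div X)_+^n}{(\alpha-\beta|X|^q)^{n-1}}\,.
\]
With $B_1$ in place of $\Om$ and $x$ in place of $X$, the right-hand side equals $\alpha+Gs=F(G)$. On the part of $\{|x|\le3/4\}$ where $\Div X\ne0$ we have $|X|\le1-c$, so that $\alpha-\beta|X|^q\ge c\,\beta\ge c\,(\ph-1)\,G$. Hence
\[
\Psi_\Om(G)\le F(G)+C\,G^{1-n}\,.
\]
For large $T$, Lemma \ref{lem profile} now gives $\Phi_\Om(T)\ge c\,T^\ph$ and $T^\ph\le\Psi_\Om(\Phi_\Om(T))$. By \eqref{reverse}, $\Phi_B(T)-\Phi_\Om(T)\le C\,T^{-(n-1)\ph}$.
\end{proof}

\section{Large traces and the Willmore energy}\label{sec willmore}

\begin{proof}[Proof of Theorem \ref{thm willmore}]
Write $\tau=\ph G$. By Lemma \ref{lem profile}-(iii), \eqref{expansion} follows once we show that
\begin{equation}\label{limit}
\lim_{G\to\infty}\tau^{1/(n-1)}\big(\Psi_\Om(G)-\tau\big)=\frac{(n-1)^2}{n-2}\,\W(\Om)^{1/(n-1)}\,.
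\end{equation}
Let $d\in C^\infty(\ov\Om)$ be positive in $\Om$ and equal to the distance from $\pa\Om$ in a collar of $\pa\Om$. On $\pa\Om$ we have $\nabla d=-\nu$ and $-\Delta d=\mathrm H_\Om$. Let $k$ be a smooth positive function on $\pa\Om$ with $k\ge\mathrm H_\Om/(n-1)$. Extend it to a smooth positive function on $\ov\Om$ with $\nabla k\cdot\nabla d=0$ in the collar, and set
\[
K=\int_{\pa\Om}k^{n-1}\,,\qquad J=\int_{\pa\Om}\mathrm H_\Om\,k^{n-2}\,.
\]
If $k\to(\mathrm H_\Om)_+/(n-1)$ uniformly on $\pa\Om$, then $K\to\W(\Om)$ and, since $n\ge3$, $J\to(n-1)\W(\Om)$.

Suppose that $g,\eta\in C(\ov\Om)$, that $\eta>0$ in $\Om$, and that $\eta/(kd)\to1$ at $\pa\Om$. Using normal coordinates, the substitution $d=\e t$ and dominated convergence, we get
\begin{equation}\label{layer}
\lim_{\e\to0^+}\e^{j-1}\int_\Om\frac{g}{(\e+\eta)^j}=\frac1{j-1}\int_{\pa\Om}\frac gk\qquad\forall\,j>1\,.
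\end{equation}

\medskip
\noindent{\it Step one}: We prove the upper bound. Let $X$ be a smooth field on $\ov\Om$ with $|X|<1$ in $\Om$ and $X=-(1-kd)\nabla d$ near $\pa\Om$. On $\pa\Om$ we have $X\cdot\nu=1$ and $\Div X=k+\mathrm H_\Om\le nk$. The function $\eta=(1-|X|^q)/q$ is admissible in \eqref{layer}.

Let $u$ be a competitor for $\Psi_\Om(G)$ and let $\e>0$. By \eqref{div}, the inequality $t^{1/q}\le1+(t-1)/q$, and $\int_\Om z^n\le1$,
\begin{align*}
\T(u)-\tau&\le\tau\,\e+\int_\Om\Big(z^{n-1}\Div X-\tau\,(\e+\eta)\,z^n\Big)\\
&\le\tau\,\e+\Big(\frac{n-1}\tau\Big)^{n-1}\int_\Om\frac{n^{-n}\,(\Div X)_+^n}{(\e+\eta)^{n-1}}\,,
\end{align*}
where in the second line we maximized pointwise in $z$. By \eqref{layer}, the last integral is at most $(K+{\rm o}(1))\,\e^{2-n}/(n-2)$ as $\e\to0$. Choosing $\e=(n-1)(K/\tau^n)^{1/(n-1)}$, we obtain
\[
\Psi_\Om(G)-\tau\le\Big(\frac{(n-1)^2}{n-2}+{\rm o}(1)\Big)\Big(\frac K\tau\Big)^{1/(n-1)}\qquad\text{as }G\to\infty\,.
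\]
Letting $K\to\W(\Om)$, we get the upper bound in \eqref{limit}.

\medskip
\noindent{\it Step two}: We prove the lower bound when $\W(\Om)>0$. Let $v=d+\e/k$ and $u=v^{1-n/p}$. By \eqref{layer} with $\eta=kd$,
\begin{equation}\label{vol}
\V(u)=\int_\Om v^{-n}=\frac{K+{\rm o}(1)}{n-1}\,\e^{1-n}\,.
\end{equation}
In the collar, $\nabla v\cdot\nabla d=1$ and $|\nabla v|^p=1+{\rm O}(\e^2)$. Outside the collar, $1/v$ and $\nabla v$ are bounded uniformly in $\e$. Therefore
\[
\E(u)=\Big(\frac{n-p}p\Big)^p\int_\Om v^{-n}|\nabla v|^p=\Big(\frac{n-p}p\Big)^p\,\V(u)\,\big(1+{\rm O}(\e^2)\big)\,.
\]
The divergence theorem for $-v^{1-n}\nabla d$, together with \eqref{layer} and \eqref{vol}, gives
\[
\T(u)=(n-1)\int_\Om v^{-n}\,\nabla v\cdot\nabla d-\int_\Om v^{1-n}\Delta d=(n-1)\,\V(u)\Big(1+\frac{J+{\rm o}(1)}{(n-2)\,K}\,\e\Big)\,.
\]
The number $G=\E(u)^{1/p}\,\V(u)^{-1/\ps}$ depends continuously on $\e$, and
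\[
\tau=\ph G=(n-1)\,\V(u)^{1/n}\big(1+{\rm O}(\e^2)\big)\,.
\]
So $G$ takes all large values as $\e\to0^+$, and by \eqref{vol} we have $\tau\e=(n-1+{\rm o}(1))(K/\tau)^{1/(n-1)}$. Since $\Psi_\Om(G)\ge\T(u)\,\V(u)^{1/n-1}$, we conclude that
\[
\liminf_{G\to\infty}\tau^{1/(n-1)}\big(\Psi_\Om(G)-\tau\big)\ge\frac{n-1}{n-2}\,\frac JK\,K^{1/(n-1)}\,.
\]
Letting $k\to(\mathrm H_\Om)_+/(n-1)$ proves \eqref{limit} when $\W(\Om)>0$.

\medskip
\noindent{\it Step three}: In particular, \eqref{limit} holds for a Euclidean ball, which has $\W(B)=n\,\omega_n$. By scaling, it holds for $\Psi_\theta$ with $\theta\,n\,\omega_n$ in place of $\W(\Om)$. The inequality $\Psi_\Om\ge\Psi_\theta$ and step one now give $\W(\Om)\ge\theta\,n\,\omega_n>0$ for every smooth domain. So step two always applies, and the proof is complete.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem reg}}\label{app}

We use Lieberman's regularity theorem \cite[Theorem 2]{Li}. It states that bounded weak solutions of conormal problems of $p$-Laplace type are $C^{1,\gamma}$ up to the boundary, provided that the coefficients and the boundary are smooth, the right-hand side is bounded, and the boundary datum is H\"older continuous in $(x,u)$. The estimate is local, so it applies in charts of $M$. Constants below may depend on $u$.

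\begin{proof}[Proof of Lemma \ref{lem reg}]
{\it Step one}: We show that $u$ is bounded. Set
\[
r_k=(u-k)_+\,,\qquad N_k=\|r_k\|_{L^\ph(\pa\Om)}\,,\qquad y(k)=\int_{\pa\Om}r_k\,.
\]
For large $k$, the function $r_k$ vanishes on at least half of each component of $\Om$. The Poincar\'e and trace inequalities, and \eqref{EL} with $\varphi=r_k$, then give
\begin{equation}\label{stamp}
N_k^p\le C\,\E(r_k)\le C\int_{\pa\Om}u^{\ph-1}r_k\le C\,N_k^\ph+C\,k^{\ph-1}y(k)\,.
\end{equation}
Since $N_k\to0$ and $\ph>p$, we have $N_k^p\le Ck^{\ph-1}y(k)$ for large $k$. For a.e.\ $k$, $-y'(k)$ is the measure of $\pa\Om\cap\{u>k\}$, so $y\le N_k(-y')^{1-1/\ph}$ by H\"older's inequality. Together these give
\[
y(k)^{1-1/n}\le C\,k^{(n-1)/(n-p)}\,(-y'(k))\,.
\]
If $y$ never vanished, integration over $(k,2k)$ would give $y(k)\ge c\,k^{1-\ph}$ for all large $k$. But $k^{\ph-1}y(k)\le\int_{\pa\Om\cap\{u>k\}}u^\ph\to0$. So $y(k)=0$ for large $k$, and then $r_k=0$ by \eqref{stamp}.

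By Lieberman's theorem, $u\in C^{1,\gamma}(\ov\Om)$. On $\Om\cap\{\nabla u\ne0\}$ we have $u>0$ and the equation is locally uniformly elliptic, so $u$ is smooth there.

\medskip
\noindent{\it Step two}: We show that $u>0$ on $\ov\Om$. Let $\sigma\ge0$ and $\e\in(0,1)$, and test \eqref{EL} with $(u+\e)^{1-p-\sigma p}$. The boundary term is nonnegative and $u$ is bounded, so
\[
\int_\Om(u+\e)^{-p-\sigma p}\,|\nabla u|^p\le C\int_\Om(u+\e)^{-\sigma p}\,.
\]
For $\sigma=0$ this bounds $\nabla\log(u+\e)$ in $L^p$, uniformly in $\e$. Since $u$ is nontrivial on each component, Poincar\'e's inequality shows that $u>0$ a.e.

For $\sigma=n$, the function $g=(u+\e)^{-n}$ satisfies $\|\nabla g\|_{L^p}\le C\|g\|_{L^p}$. By the Sobolev and H\"older inequalities, for every $t>0$,
\[
\|g\|_{L^\ps}\le C\,\|g\|_{L^p}\le C\,t^{-n}+C\,|\{u<t\}|^{1/n}\,\|g\|_{L^\ps}\,.
\]
For small $t$ the last term can be absorbed. Letting $\e\to0$, we get $u^{-n}\in L^1(\Om)$. A Lipschitz function with this property has no zero in $\ov\Om$.
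\end{proof}

\end{document}
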